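\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\bn}{\mathbb N}
\newcommand{\bz}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lca}{\operatorname{lca}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\fin}{\mathrm{fin}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On the $(\beta)$-distortion of arbitrary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a combinatorial parameter $N(M)$ to every separable tree $M$, weighted or real. We prove that embedding $M$ into a Banach space with Rolewicz property $(\beta)$ of power type $p$ requires distortion $\Omega((\log N(M))^{1/p})$, and that this is attained in $(\sum\ell_\infty^n)_p$ for every $M$. More generally, if $N(M)<\infty$ and $Y$ is any infinite-dimensional Banach space, the $Y$-distortion of $M$ is, up to constants depending only on $Y$, the larger of the distortion of its finite subsets and that of the countably branching tree of height $N(M)$. It follows that the countably branching trees are the only obstruction to embedding a tree into a space with property $(\beta)$, and the only obstruction to finite determinacy for trees.
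\end{abstract}

\maketitle

\section{Introduction}

We begin with the terminology. Banach spaces are real and, unless stated otherwise, infinite-dimensional. Logarithms are in base $2$. In an $\mathbb R$-tree $(T,d)$ with root $o$ we write $|x|=d(o,x)$ for the height of $x$, $x\preceq y$ when $x$ is an ancestor of $y$, and $\lca(x,y)$ for the last common ancestor. A \emph{tree} is a separable subset $M$ of a rooted $\mathbb R$-tree which contains the root and is stable under $\lca$. We always take $T=\bigcup_{m\in M}[o,m]$. This covers the vertex sets of countable weighted trees as well as all separable $\mathbb R$-trees.

For $A\subset\{1,\dots,N\}$ let $T^\omega_{N,A}$ be the rooted graph-theoretic tree of height $N$ in which a vertex of level $i-1$ has infinitely (countably) many children if $i\in A$, and one child otherwise. The complete countably branching tree $T^\omega_N$ corresponds to $A=\{1,\dots,N\}$. We say that $M$ \emph{carries} $T^\omega_{N,A}$, with step $r>0$, if the vertices of $T^\omega_{N,A}$ can be mapped injectively into $T$ so that each child is sent to a descendant of the image of its parent, at distance $r$ from it. Set
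$$N(M):=\sup\{N\ |\ M\text{ carries some }T^\omega_{N,A}\text{ with }|A|\ge N/2\},$$
and $N(M):=1$ if there is no such $N$. The last common ancestor of two siblings belongs to $M$. Hence, if $i\in A$, the images of the vertices of levels $i-1$ and $i$ are within distance $r$ of $M$. It also follows that $h\le N(T^\omega_h)\le 2h$.

\medskip

A norm has \emph{property $(\beta)$} if for every $t>0$ there is $\overline\beta(t)>0$ such that $\inf_i\|x+y_i\|\le 2(1-\overline\beta(t))$ for every $x$ and every $t$-separated sequence $(y_i)$ in the unit ball. It has \emph{property $(\beta_p)$} if one can take $\overline\beta(t)=\gamma t^p$ with $\gamma>0$. For $1<p<\infty$ the spaces $\ell_p$ and $Z_p:=(\sum_n\ell_\infty^n)_p$ have property $(\beta_p)$ (see \cite{BZ}). We denote by $c_Y(M)$ the infimum of $\lip(f)\lip(f^{-1})$ over all injections $f\colon M\to Y$, and put
$$c_Y^{\fin}(M):=\sup\{c_Y(F)\ |\ F\subset M\text{ finite}\}.$$
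The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that depend on the target space only.

If $K$ is a weak$^*$-compact subset of a dual space, $s_\eps(K)$ is the set of points of $K$ all of whose relative weak$^*$-neighborhoods have diameter larger than $\eps$. Its $m$-th iterate is $s^m_\eps(K)$. One writes $\Sz(Y)\le\omega$ if for every $\eps>0$ some $s^m_\eps(B_{Y^*})$ is empty. We shall use the non-decreasing function
$$\lambda_Y(t):=\inf\{1/\eps\ |\ s_\eps^{\lceil t\rceil}(B_{Y^{**}})\neq\emptyset\},\qquad t\geq1.$$
Note that $\frac12\le\lambda_Y(1)\le1$.

\medskip

Baudier \cite{B} proved that $c_Y(T^\omega_h)\gtrsim(\log h)^{1/p}$ when $Y$ has an equivalent norm with property $(\beta_p)$; see also \cite{BZ}. This quantifies a theorem of Baudier, Kalton and Lancien \cite{BKL}, which Perreau \cite{P} extended to quasi-reflexive spaces. Baudier and Gartland \cite{BG} extended the estimate to umbel convex metric spaces and to compression rates. These results are about complete trees. For a general tree, \cite{BZ} gives an upper bound in terms of the caterpillar dimension, which need not be sharp. The $L_p$-distortion of every weighted tree was computed by Lee, Naor and Peres \cite{LNP}, but it depends on finite subsets only and so cannot detect property $(\beta)$. Our first theorem is a bound that is sharp for each individual tree.

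\begin{theorem}\label{beta}
Let $1<p<\infty$ and let $Y$ have an equivalent norm with property $(\beta_p)$. For every tree $M$,
$$c_Y(M)\gtrsim(\log 2N(M))^{1/p}\qquad\text{and}\qquad c_{Z_p}(M)\asymp(\log 2N(M))^{1/p}.$$
\end{theorem}

The case $M=T^\omega_h$ is the theorem of \cite{B}. Theorem \ref{beta} still leaves open the distortion in a prescribed space $Y$. Our main result determines it, with no assumption on $Y$.

\begin{theorem}\label{main}
Let $Y$ be any Banach space. For every tree $M$ with $N=N(M)<\infty$,
$$c_Y(M)\asymp\max\big\{c_Y(T^\omega_N),\ c_Y^{\fin}(M)\big\}.$$
The first term is of order $\lambda_Y(\log 2N)$ if $\Sz(Y)\le\omega$, and of order $1$ otherwise.
\end{theorem}

When $N(M)=\infty$, the tree $M$ contains every $T^\omega_h$ almost isometrically (Lemma \ref{progression}), so $c_Y(M)=\infty$ as soon as $\sup_hc_Y(T^\omega_h)=\infty$. We make no claim in the one remaining case, where $N(M)=\infty$ and $\sup_hc_Y(T^\omega_h)<\infty$. It does not occur for spaces with property $(\beta)$.

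\medskip

The lower bound is proved in Section 2.2. It decomposes the increments of an embedding along iterated weak$^*$-limits as in \cite{BKL}, and uses interlaced paths as in \cite{P}. Sections 2.3 and 2.4 contain the matching embedding. The trees $T^\omega_{N,A}$ and our decompositions are modeled on the weak prototypes and strong colorings of \cite{LNP}, with finite subtrees in place of monotone paths. Switching off the large scales along short pieces is an idea of Matou\v sek \cite{M}, and building almost biorthogonal systems from Szlenk derivations goes back at least to \cite{BKL}. Section 3 contains the applications.

\section{Embeddability of trees into Banach spaces}

\subsection{Szlenk derivations}
Recall the modulus of asymptotic uniform smoothness
$$\overline\rho_Y(\tau)=\sup_{x\in S_Y}\ \inf_{\dim(Y/Z)<\infty}\ \sup_{z\in S_Z}\|x+\tau z\|-1.$$
We use the following known results.
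\begin{enumerate}
\item[(S1)] If $\Sz(Y)\le\omega$, there are $C,q_0$ such that $s^m_\eps(B_{Y^*})=\emptyset$ whenever $0<\eps\le2$ and $m\ge C\eps^{-q_0}$ (see \cite{L}).
\item[(S2)] If $\Sz(Y)\le\omega$, then some equivalent norm satisfies $\overline\rho(\tau)\le K\tau^{p_0}$ with $K>0$ and $p_0>1$ \cite{KOS,R}.
\item[(S3)] A space with property $(\beta)$ is reflexive, satisfies $\Sz(Y)\le\omega$, and has an equivalent norm with property $(\beta_p)$ for some $p>1$ (see \cite{DKLR}).
\end{enumerate}
We also recall that for a finite-dimensional subspace $U\subset X^*$ and $\xi\in X^*$,
\begin{equation}\label{duality}
\dist(\xi,U)=\sup\{\xi(x)\ |\ x\in B_X,\ u(x)=0\text{ for all }u\in U\}.
\end{equation}

\begin{lemma}[Selection lemma]\label{select}
\emph{(i)} Let $K\subset X^*$ be weak$^*$-compact, $\xi\in s_\eps(K)$, and $U\subset X^*$ finite-dimensional. Every weak$^*$-neighborhood of $\xi$ contains some $\xi'\in K$ with $\dist(\xi'-\xi,U)>\eps/5$.

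\emph{(ii)} Let $U\subset Y^{**}$ be finite-dimensional and $\mathcal Z\subset Y^*$ finite. There are $e\in S_Y$ annihilated by $\mathcal Z$, and $e^*\in4B_{Y^*}$ vanishing on $U$, with $e^*(e)=1$.
\end{lemma}

\begin{proof}
(i) Take a finite $F\subset B_X$ with $\|u\|\le(1+\delta)\max_F|u|$ for $u\in U$. Choose $\xi'\in K$ in the neighborhood so that $w=\xi'-\xi$ satisfies $\|w\|>\eps/2$ and $\max_F|w|\le\delta$. For $u\in U$ we get $\eps/2<\|w-u\|+(1+\delta)(\|w-u\|+\delta)$. It remains to take $\delta$ small.

(ii) Take a finite $F\subset B_{Y^*}$ with $\|u\|\le2\max_F|u|$ for $u\in U$, and $e\in S_Y$ annihilated by $F\cup\mathcal Z$. Then $1\le\|e-u\|+\|u\|\le3\|e-u\|$ for $u\in U$. Apply \eqref{duality}.
\end{proof}

\begin{lemma}\label{lambda}
\emph{(i)} If an equivalent norm on $Y$ satisfies $\overline\rho(\tau)\le K\tau^p$ with $p>1$, then $\lambda_Y(km)\lesssim k^{1/p}\lambda_Y(m)$ for all $k,m\in\bn$.

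\emph{(ii)} If an equivalent norm on $Y$ has property $(\beta_p)$, then $\lambda_Y(m)\gtrsim m^{1/p}$.
\end{lemma}

\begin{proof}
Renorming changes $\lambda_Y$ by a bounded factor, so we work with the given norm. Let $B=B_{Y^{**}}$.

(i) If $\xi\in s^m_{2\eps}(B)$, then $0\in s^m_{2\eps}(B-\xi)\subset s^m_{2\eps}(2B)$, and so $0\in s^m_\eps(B)$. Let $x\in Y$ with $\|x\|=R\ge1$. There is a closed finite-codimensional subspace $Z$ with $\|x+z\|\le R+2KR^{1-p}$ for $z\in B_Z$. By Goldstine's theorem this holds for $z\in B_{Z^{\perp\perp}}$ too. Hence, as in \cite{LR}, there is a weak$^*$-open $W\ni0$ with $x+(W\cap B)\subset R'B$, where $R'=R+3KR^{1-p}$. The derivation is local, so $x\in s_\eps^m(R'B)$. These $x$ are weak$^*$-dense in $RB$, and therefore $RB\subset s^m_\eps(R'B)$. Since $(R')^p\le R^p+C$ with $C=C(K,p)$, iterating $k$ times from $R=1$ gives $B\subset s^{km}_\eps((1+Ck)^{1/p}B)$. Now rescale.

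(ii) Here $Y$ is reflexive. Let $\xi\in s_\eps(B)$, and take $x\in S_Y$, $x^*\in S_{Y^*}$ with $\xi=\|\xi\|x$ and $x^*(x)=1$. For any $\delta>0$, Lemma \ref{select}(i) gives an $\eps/5$-separated sequence $(y_i)\subset B$ with $x^*(y_i)\ge\|\xi\|-\delta$. Property $(\beta_p)$ yields $\|\xi\|\le1-2\gamma(\eps/5)^p$. By homogeneity, for $0<R\le1$ every point of $s_\eps(RB)$ has norm at most $R-2\gamma(\eps/5)^p$. Thus $s^m_\eps(B)\ne\emptyset$ forces $2m\gamma(\eps/5)^p\le1$.
\end{proof}

Let $\Omega=\Omega_1\times\dots\times\Omega_H$, each factor being equipped with an ultrafilter. For a bounded $g\colon\Omega\to X^*$ let $\E_ig$ be obtained by taking weak$^*$-limits in the coordinates $H,H-1,\dots,i+1$, in this order. It is a function of the first $i$ coordinates. On bounded scalar functions $\E:=\E_0$ is the limit along the product ultrafilter, so it is linear, positive and multiplicative. ``Almost surely'' refers to this ultrafilter. For an interval of integers $J=(a,b]$ put $\Delta_Jg=\E_bg-\E_ag$.

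\begin{lemma}\label{increments}
Let $g\colon\Omega\to B_{X^*}$. If $\E\|\Delta_Jg\|>\eps$ for $m$ pairwise disjoint intervals $J$, then $s^m_\eps(B_{X^*})\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $K$ be weak$^*$-compact and $a\le b$. If $\E_bg\in K$ almost surely, then $\E_ag\in K$ almost surely, because $\E_ag$ is the weak$^*$-limit of $\E_bg$ in the coordinates from $(a,b]$. If moreover $\|\E_bg-\E_ag\|>\eps$ almost surely, then $\E_ag\in s_\eps(K)$ almost surely. Apply this to the intervals from right to left.
\end{proof}

\subsection{Trees with many branching levels}
In the next proposition nothing is assumed about the position of the branching levels.

\begin{proposition}\label{lower}
Suppose that $\Sz(Y)\le\omega$ and that $M$ carries $T^\omega_{N,A}$ with $|A|\ge N/2$. Then $c_Y(M)\gtrsim\lambda_Y(\log2N)$.
\end{proposition}

\begin{proof}
Let $q_0,p_0$ be given by (S1) and (S2). Fix $q>q_0$ so large that its conjugate exponent satisfies $q'<p_0$. By (S1) and Lemma \ref{increments}, for every $g\colon\Omega\to B_{Y^*}$ and every family of disjoint intervals,
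\begin{equation}\label{qsum}
\sum_J(\E\|\Delta_Jg\|)^q\lesssim1.
\end{equation}

We may assume $2^n\le N<2^{n+1}$ with $n\ge1$. Keeping either the first or the last $2^n$ levels, we see that $M$ carries a tree $T^\omega_{2^n,A}$ with $|A|\ge2^n/4$. We rescale so that the step is $1$. Let $f\colon M\to Y$ satisfy $d(x,y)/D\le\|f(x)-f(y)\|\le d(x,y)$. By Lemma \ref{lambda}(i) it suffices to prove $D\gtrsim\lambda_Y(n)$. That lemma also gives $\lambda_Y(n)\lesssim n$, so we may assume $32D\le2^{n/2}$. Extend $f$ by continuity to the closure of $M$ in $T$, and then affinely to the complementary arcs, which contain no branch point. The extension is $1$-Lipschitz on $T$.

A sequence $\sigma\in\bn^{2^n}$ determines a path $(x_t(\sigma))_{t=0}^{2^n}$ in $T$: at each level $i\in A$ we move to the $\sigma_i$-th child. Put
$$v_t(\sigma)=f(x_t(\sigma))-f(x_{t-1}(\sigma))\in B_Y\subset B_{Y^{**}}.$$
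We take $H=2^n$ and $\Omega_i=\bn^2$, with coordinates $(\sigma_i,\sigma_i')$ and ultrafilter $\mathcal U\otimes\mathcal U$, where $\mathcal U$ is free. For $1\le t\le2^n$ and $0\le j\le n$, let $a_j(t)$ be the largest multiple of $2^j$ smaller than $t$, and let $a_{-1}(t)=t$. For fixed $t$ the intervals $J_j(t)=(a_j(t),a_{j-1}(t)]$ are disjoint, and some may be empty. Set
$$\eps_j(t)=\E\|\Delta_{J_j(t)}v_t(\sigma)\|.$$
Call a dyadic interval $I=(a,a+2^k]\subset(0,2^n]$ \emph{wide} if it contains $i,i'\in A$ with $i'-i\ge2^k/8$.

\medskip
\noindent\textbf{Fact 1.} If $I$ is wide and $2^k\ge32D$, then
$$2^kD^{-q'}\lesssim\sum_{l=0}^k2^{(l-k)/q}\sum_{t\in I}\eps_l(t)^{q'}.$$

\noindent\textit{Proof of Fact 1.}
Let $\tau_j=\sigma_j$ for $j\le a$ and $\tau_j=\sigma'_j$ for $j>a$. Put $w_t=v_t(\sigma)-v_t(\tau)$. Almost surely $\sigma_i\ne\tau_i$, and then $d(x_{i'}(\sigma),x_{i'}(\tau))\ge2^k/4$. Both points are within distance $1$ of $M$, so
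$$\Big\|\sum_{t=a+1}^{i'}w_t\Big\|=\|f(x_{i'}(\sigma))-f(x_{i'}(\tau))\|\ge\frac{2^k/4-2}{D}-2\ge\frac{2^k}{8D}.$$
Choose $y^*\colon\Omega\to B_{Y^*}$ norming this sum at every point, and put $\zeta_j(t)=\E\|\Delta_{J_j(t)}y^*\|$.

Let $t\in I$. The function $w_t$ takes values in $Y$ and depends on the first $t$ coordinates only. Hence $\E\langle y^*,w_t\rangle=\E\langle\E_ty^*,w_t\rangle$. Write $\E_ty^*=\E_ay^*+\sum_{j=0}^k\Delta_{J_j(t)}y^*$. When $w_t$ is paired under $\E$ with a $Y^*$-valued function of the first $b$ coordinates, it can be replaced by $\E_bw_t$. Now $\E_aw_t=0$, and $\E_{a_{j-1}(t)}w_t=\sum_{l=j}^k\Delta_{J_l(t)}w_t$. Since $\E\|\Delta_{J_l(t)}w_t\|\le2\eps_l(t)$, we obtain
$$\frac{2^k}{8D}\le\sum_{t=a+1}^{i'}\E\langle y^*,w_t\rangle\le2\sum_{t\in I}\sum_{l=0}^k\eps_l(t)\sum_{j=0}^l\zeta_j(t).$$
For fixed $j$, the nonempty intervals $J_j(t)$ are equal or disjoint, and each occurs for at most $2^j$ values of $t$. So \eqref{qsum} gives $\sum_{t\in I}\zeta_j(t)^q\lesssim2^j$. By H\"older's inequality,
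$$\frac{2^{k/q'}}{D}\lesssim\sum_{l=0}^k2^{(l-k)/q}\Big(\sum_{t\in I}\eps_l(t)^{q'}\Big)^{1/q'}.$$
The weights $2^{(l-k)/q}$ have bounded sum, so Fact 1 follows by convexity.

\medskip
If $2^k\ge32$, a dyadic interval of length $2^k$ that is not wide contains at most $\frac5{32}2^k$ elements of $A$. So at least a proportion $\frac3{32}$ of the intervals of this length are wide. Sum Fact 1 over all wide intervals and all $k\in[n/2,n]$. This gives $n2^nD^{-q'}\lesssim\sum_t\sum_l\eps_l(t)^{q'}$. Hence for some $t$,
\begin{equation}\label{onet}
\sum_{l=0}^n\eps_l(t)^{q'}\gtrsim nD^{-q'}.
\end{equation}
Let $\delta=c/D$ and $m_j=|\{l\ |\ \eps_l(t)>2^j\delta\}|$ for $j\ge0$. If $m_j<n2^{-jp_0}$ for every $j$, the left side of \eqref{onet} is at most
$$(n+1)\delta^{q'}+\sum_{j\ge0}n2^{-jp_0}(2^{j+1}\delta)^{q'}\lesssim n\delta^{q'},$$
because $q'<p_0$. This contradicts \eqref{onet} if $c=c(Y)$ is small enough. So $m_j\ge n2^{-jp_0}$ for some $j$. Lemma \ref{increments} gives $\lambda_Y(m_j)\le2^{-j}/\delta$. Lemma \ref{lambda}(i), with $k=\lceil2^{jp_0}\rceil$, then gives $\lambda_Y(n)\lesssim1/\delta\lesssim D$.
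\end{proof}

\subsection{Cutting a tree into finite pieces}
A \emph{branch} at $b\in T$ is a connected component of $\{x\ |\ x\succ b\}$. A \emph{piece} is a set $P=\bigcup_{x\in F}(b_P,x]$, where $F$ is a nonempty finite subset of a single branch $C_P$ at a point $b_P$, the \emph{base} of $P$. A \emph{decomposition} is a partition of $T\setminus\{o\}$ into countably many pieces such that every segment $(o,x]$ meets finitely many of them.

A piece $P$ meets $(o,x]$ exactly when $x\in C_P$. The intersection is then a segment, denoted by $(b_P,x_P]$. We say that a piece $Q$ is \emph{above} $P$ if $Q\subset C_P$; this includes $Q=P$. The \emph{age} of $u\in P$ is $\ell(u)=d(b_P,u)$, and $\ell(o)=0$.

From now on dyadic intervals are the real intervals $(a,a+2^k]$ with $k\in\bz$ and $a\in2^k\bz$. A decomposition is \emph{$N$-regular} if, for every dyadic interval $I=(a,a+2^k]$ with $a>0$ and every $x$ with $|x|\ge a+2^k$, the set
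\begin{equation}\label{regular}
\{u\preceq x\ |\ |u|\in I,\ \ell(u)\ge2^k/(6N)\}
\end{equation}
has length at least $2^k/4$.

\begin{lemma}[Cutting lemma]\label{cut}
If $M$ is countable and $N$ is an integer larger than $N(M)$, then $T$ has an $N$-regular decomposition.
\end{lemma}

\begin{proof}
For $b\in T$ and $r>0$ let $S(b,r)$ be the set of points at distance $0,r,\dots,Nr$ from $b$ on the segments $[b,x]$ with $x\succ b$ and $d(b,x)=Nr$. When nonempty, it is a graph-theoretic tree rooted at $b$ whose leaves all have level $N$. For a vertex $v$ of level $i$, let $\rk(v)$ be the largest size of a set $A$ such that $S(b,r)$ contains a copy of $T^\omega_{N-i,A}$ rooted at $v$. A child $w$ of $v$ satisfies $\rk(w)\le\rk(v)$. Call it \emph{heavy} if equality holds.

Each vertex $v$ has finitely many heavy children. Otherwise infinitely many of them would share the same optimal set $A$, and we would get $\rk(v)\ge\rk(v)+1$. Moreover $\rk(b)<N/2$. Hence every path from $b$ to a leaf makes at least $N/2$ steps to a heavy child.

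Enumerate $M$. We put a piece in each branch at $o$. Whenever a piece $P$ has been put in a branch $C$, the components of $C\setminus P$ are branches at points of $P$, and we put a piece in each of them. It remains to describe the finite set $F$ defining the piece put in a branch $C$ at $b$.

First, $F$ contains the first point of $M$ that lies in $C$. Next, consider the dyadic intervals $(a,a+2^k]$ with
$$0<a\le|b|<a+2^k\qquad\text{and}\qquad2^k\ge\ell(b).$$
There are finitely many, since $0<\ell(b)\le2^k\le a\le|b|$. For each of them put $r=2^k/N$, and let $i$ satisfy $a+ir\le|b|<a+(i+1)r$. Let $b'$ and $v$ be the ancestors of $b$ at heights $a$ and $a+ir$. If $v\in S(b',r)$, we add to $F$ the heavy children of $v$ that lie in $C$.

By the first rule, the $j$-th point of $M$ is reached after at most $j$ pieces, and distinct pieces contain distinct points of $M$. So we obtain a decomposition.

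Let $I$ and $x$ be as in \eqref{regular}, let $r=2^k/N$, and let $x_i$ be the ancestor of $x$ at height $a+ir$. Suppose that $x_{i+1}$ is a heavy child of $x_i$ in $S(x_0,r)$. We claim that at most two of the pieces met by $(o,x]$ have their base in $[x_i,x_{i+1})$. Indeed, the second such base has age less than $r\le2^k$. So $I$ was considered when the corresponding piece was built, and that piece contains $x_{i+1}$.

It follows that the points of $(x_i,x_{i+1}]$ of age less than $r/6$ form a set of length at most $3\cdot r/6$. Summing over at least $N/2$ heavy steps, the set \eqref{regular} has length at least $(N/2)(r/2)=2^k/4$.
\end{proof}

A \emph{$D$-chart} for a piece $P$ is a $1$-Lipschitz map $\phi_P$ from $P\cup\{b_P\}$ into a finite-dimensional subspace of $Y$ such that $\phi_P(b_P)=0$ and
$$\|\phi_P(x)-\phi_P(y)\|\ge d(x,y)/D\qquad\text{for }x,y\in P\text{ with }|x|=|y|.$$

\begin{lemma}\label{chart}
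If $c^{\fin}_Y(M)<\infty$, every piece has a $100\,c^{\fin}_Y(M)$-chart.
\end{lemma}

\begin{proof}
Take a finite $\lca$-stable set $F\subset M$, containing $o$, such that the finite tree $\bigcup_{m\in F}[o,m]$ contains $P$. Let $D=2c_Y^{\fin}(M)$, and let $f\colon F\to Y$ be $1$-Lipschitz with $\lip(f^{-1})\le D$. Extend $f$ affinely to the edges $e$ of this finite tree. Lemma \ref{select}(ii) gives a biorthogonal system $(u_e,u_e^*)$ with $\|u_e\|=1$, $\|u_e^*\|\le4$, and $u^*_e=0$ on $f(F)$. For $x\in e$ put $\phi(x)=f(x)+d(x,F)u_e$. This map is $2$-Lipschitz.

Let $x\ne y$ have the same height, and put $\delta=\|\phi(x)-\phi(y)\|$. These points do not lie in the same edge, so applying the $u^*_e$ gives $d(x,F)\le4\delta$ and $d(y,F)\le4\delta$. Comparing with nearest points of $F$, we get $d(x,y)\le8\delta+17D\delta\le25D\delta$. Take $\phi_P=(\phi-\phi(b_P))/2$.
\end{proof}

\subsection{Optimality of the lower bound}
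We first prepare the vectors used by the embedding. Let $\mathcal F$ be a countable forest whose chains have at most $m$ nodes, and let $\mathcal P$ be a countable set. Suppose that a finite-dimensional subspace $Y_\iota\subset Y$ is attached to each $\iota\in\mathcal F\cup\mathcal P$.

\begin{lemma}\label{system}
Suppose that \emph{(a)} $s^m_\eps(B_{Y^{**}})\ne\emptyset$, or that \emph{(b)} $s^m_\eps(B_{Y^*})\ne\emptyset$. Let $\kappa=\eps/5$ and $\eta>0$. There are $V_\nu\in2B_Y$ and $z_\nu^*\in Y^*$ $(\nu\in\mathcal F)$, and a biorthogonal system $e_P\in S_Y$, $e_P^*\in4B_{Y^*}$ $(P\in\mathcal P)$, such that
$$e_P^*|_{Y_P}=0,\qquad|e_P^*(V_\nu)|\le\eta,\qquad|z_\nu^*(e_P)|\le\eta,\qquad\|z_\nu^*|_{Y_\nu}\|\le\eta.$$
Moreover:
\begin{itemize}
\item in case \emph{(a)}, $\|z_\mu^*\|\le1$ and $|z^*_\mu(V_\nu)-\kappa\mathbf 1_{\mu\preceq\nu}|\le\eta$;
\item in case \emph{(b)}, $|z^*_\mu(V_\nu)-\kappa\mathbf 1_{\mu=\nu}|\le\eta$, and the sum of the $z^*_\mu$ over any chain of consecutive nodes has norm at most $2$.
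\end{itemize}
\end{lemma}

\begin{proof}
Let $B$ be the ball in the hypothesis. Add a common root $\emptyset$ of depth $0$ to $\mathcal F$, and fix $\xi_\emptyset\in s^m_\eps(B)$. Write $\nu^-$ for the parent of $\nu$ and $|\nu|$ for its depth. We shall also choose points $\xi_\nu\in s_\eps^{m-|\nu|}(B)$.

Enumerate $\mathcal F\cup\mathcal P$ so that parents precede their children. At the step $\iota$, let $\mathcal Z$ be the set of functionals $z^*_\mu,e^*_P$ already chosen. Let $U\subset Y^{**}$ be spanned by $Y_\iota$ and the vectors $V_\mu,e_P$ already chosen, together with the $\xi_\mu$ already chosen in case (a). If $\iota=P\in\mathcal P$, take $e_P,e_P^*$ from Lemma \ref{select}(ii). Now let $\iota=\nu\in\mathcal F$.

In case (a) put $\eta'=\eta/(m+1)$. By Lemma \ref{select}(i) choose $\xi_\nu$ so that $\xi_\nu-\xi_{\nu^-}$ is at most $\eta'$ in absolute value on $\mathcal Z$, and is at distance more than $\kappa$ from $U$. By \eqref{duality} choose $z_\nu^*\in B_{Y^*}$ vanishing on $U$ and taking the value $\kappa$ at $\xi_\nu-\xi_{\nu^-}$. By Goldstine's theorem choose $V_\nu\in2B_Y$ within $\eta'$ of
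$$\xi_\nu-\xi_\emptyset=\sum_{\emptyset\ne\rho\preceq\nu}(\xi_\rho-\xi_{\rho^-})$$
on $\mathcal Z\cup\{z^*_\nu\}$. A functional chosen after the step $\nu$ vanishes on $V_\nu$. Any other one vanishes on the summands chosen before it and is at most $\eta'$ in absolute value on those chosen after it. Since $z^*_\rho$ equals $\kappa$ on the summand $\rho$, the assertions follow.

In case (b) we have $U\subset Y$. Choose $\xi_\nu$ so that $z_\nu^*:=\xi_\nu-\xi_{\nu^-}$ satisfies $\|z^*_\nu|_U\|\le\eta$ and $\dist(z_\nu^*,\operatorname{span}\mathcal Z)>\kappa$. By \eqref{duality} choose $V_\nu\in B_Y$ annihilated by $\mathcal Z$ with $z_\nu^*(V_\nu)=\kappa$. The pairings are as required, and the sums along chains telescope.
\end{proof}

\begin{proposition}\label{upper}
Suppose that $T$ has an $N$-regular decomposition all of whose pieces have $D$-charts in $Y$, with $D\geq1$. Let $n=\lceil\log6N\rceil$. If \emph{(a)} $s^n_\eps(B_{Y^{**}})\ne\emptyset$ or \emph{(b)} $s^{2^n}_\eps(B_{Y^*})\ne\emptyset$, then
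$$c_Y(T)\le C\max\{D,1/\eps\},$$
where $C$ is a universal constant.
\end{proposition}

\begin{proof}
The embedding is the sum of three maps $\Gamma$, $\Phi$ and $\Psi$. The map $\Gamma$ separates paths that go through many pieces, and $\Psi$ separates points inside one piece. Nothing is known about the position of the charts in $Y$, and the role of $\Phi$ is to prevent cancellation between $\Gamma$ and $\Psi$.

For a piece $Q$ let $Y_Q$ be the span of the ranges of the finitely many charts $\phi_P$ such that $Q$ is above $P$. For notational purposes we treat $\{o\}$ as an extra piece, with $Y_{\{o\}}=\{0\}$. Put $\kappa=\eps/5$, and let $\eta>0$ be chosen later.

\medskip
\noindent\textit{The map $\Gamma$.}
Let $u\ne o$ and $k\in\bz$. Let $I=(a,a+2^k]$ be the dyadic interval of length $2^k$ containing $|u|$, and let $Q$ be the piece containing the ancestor of $u$ at height $a$. Call $\nu_k(u)=(I,Q)$ a \emph{cell}, and attach the subspace $Y_Q$ to it. The piece of a point determines the pieces of its ancestors at all prescribed heights. So $\nu_k(u)$ depends only on $|u|$ and on the piece of $u$, and the following forests are well defined.
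\begin{itemize}
\item In case (a) the nodes are all the cells. The parent of $\nu_k(u)$ is $\nu_{k+1}(u)$, unless $n$ divides $k+1$, in which case it has no parent. Chains have at most $n$ nodes.
\item In case (b) the nodes are the cells $\nu_{jn}(u)$, $j\in\bz$. The parent of $\nu_{jn}(u)=((a,a+2^{jn}],Q)$ is $\nu_{jn}(u')$, where $u'$ is the ancestor of $u$ at height $a$, unless $a\in2^{(j+1)n}\bz$, in which case it has no parent. Chains have at most $2^n$ nodes.
\end{itemize}
Apply Lemma \ref{system} to this forest and to the set of pieces, with $2^{-n}\eta$ in place of $\eta$. Say that $u$ is \emph{$j$-active} if $2^{(j-1)n}\le\ell(u)<2^{(j+2)n}$. Each $u\ne o$ is active for three values of $j$. Define
$$\Gamma(x)=\int_{(o,x]}\ \sum_{j:\ u\text{ is }j\text{-active}}V_{\nu_{jn}(u)}\,du.$$
Then $\lip(\Gamma)\le6$, and $|e_Q^*(\Gamma(x)-\Gamma(y))|\le3\eta d(x,y)$ for every piece $Q$.

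\medskip
\noindent\textbf{Fact 2.} Let $P$ be a piece, $x\in C_P$ and $y\notin C_P$. There is $z^*\in2B_{Y^*}$ with $\|z^*|_{Y_P}\|\le\eta$, with $|z^*(e_Q)|\le\eta$ for all $Q$, and with
$$z^*(\Gamma(x)-\Gamma(y))\ge\frac\kappa{16}d(b_P,x)-3\eta d(x,y).$$

\noindent\textit{Proof of Fact 2.}
Let $L=d(b_P,x)$. Choose $k$ with $L/4<2^k\le L/2$, and $I=(a,a+2^k]$ dyadic with $|b_P|<a$ and $a+2^k\le|x|$. Let $jn\le k<(j+1)n$, and let $\Sigma=\{u\preceq x\ |\ |u|\in I\}$.

In case (a) let $z^*=z^*_\mu$, where $\mu$ is the common value of $\nu_k$ on $\Sigma$. In case (b) let $z^*$ be the sum of the $z^*_\mu$ over the distinct cells $\mu=\nu_{jn}(u)$, $u\in\Sigma$; they form a chain of consecutive nodes. The pieces of these cells are above $P$, which gives the first two assertions.

In both cases each value $z^*(V_\nu)$ is within $\eta$ of $\kappa$ or of $0$. The first alternative holds for $\nu=\nu_{jn}(u)$ with $u\in\Sigma$. The second holds whenever the piece of $\nu$ is not above $P$, and in particular for all cells of ancestors of $y$.

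If $u\in\Sigma$ and $\ell(u)\ge2^k/(6N)$, then $2^{(j-1)n}\le\ell(u)\le L<2^{(j+2)n}$, so $u$ is $j$-active. By regularity these points have total length at least $2^k/4\ge L/16$. Integrating along the two segments from $\lca(x,y)$ to $x$ and to $y$ proves Fact 2.

\medskip
\noindent\textit{The maps $\Phi$ and $\Psi$.}
The \emph{window} of a piece $P$ is the interval of heights $(|b_P|,|b_P|+\ell(b_P)/2]$. The \emph{owner} of $u$ is the last piece met by $(o,u]$ whose window contains $|u|$, if there is one. Let $\theta_P(x)$ be the length of the set of $u\preceq x$ owned by $P$. For $x\in C_P$,
\begin{equation}\label{owner}
\theta_P(x)\ge t/2,\qquad\text{where }t=\min\{d(b_P,x),\ell(b_P)/2\}.
\end{equation}
Indeed, a point of the initial part of $(b_P,x]$ of length $t$ is owned by $P$ unless its height lies in the window of a later piece based in that part. Each such window is half as long as the segment of the preceding piece. These segments are disjoint and lie in that part.

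Let $P_1,\dots,P_m$ be the pieces met by $(o,x]$, in order, and let $\ell_i=d(b_{P_i},x_{P_i})$. Put $\chi_m=1$ and $\chi_i=(1-4\theta_{P_{i+1}}(x)/\ell_i)^+$ for $i<m$. Define
$$\Phi(x)=\sum_{i=1}^m(\ell_i+\theta_{P_i}(x))\,e_{P_i},\qquad\Psi(x)=\sum_{i=1}^m\chi_i\,\phi_{P_i}(x_{P_i}).$$
Each point has at most one owner. So, as $x$ moves away from the root, the coefficients of $\Phi$ are non-decreasing and their sum grows at rate at most $2$. Since $\|\phi_{P_i}(x_{P_i})\|\le\ell_i$, we also get $\lip(\Psi)\le5$. By \eqref{owner}, $\chi_i\ne0$ implies $\sum_{j>i}\ell_j<\ell_i/2$. Considering the first nonzero term, we deduce that for every $i_0$,
\begin{equation}\label{tail}
\Big\|\sum_{i\ge i_0}\chi_i\,\phi_{P_i}(x_{P_i})\Big\|\le\frac32\max_{i\ge i_0}\ell_i.
\end{equation}

The embedding is $g=\Gamma+13\Phi+\Psi$.

\medskip
\noindent\textit{Expansion of the embedding.} We have $\lip(g)\le6+26+5=37$.

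\medskip
\noindent\textit{Compression of the embedding.}
On a piece $P$, every term of $g$ other than $\phi_P$ is a function of the height alone. Hence
\begin{equation}\label{level}
\|g(x')-g(y')\|\ge d(x',y')/D\qquad\text{for }x',y'\in P\text{ with }|x'|=|y'|.
\end{equation}
Fix $x\ne y$ and write $d=d(x,y)$. Let $P$ be the piece containing $z=\lca(x,y)$; if $z=o$ put $x_P=y_P=o$. Set
$$s=d(x_P,y_P),\qquad L=\max\{d(x_P,x),d(y_P,y)\},\qquad\Theta=4\|g(x)-g(y)\|+29\eta d.$$
Then $d\le s+2L$. Call a piece \emph{upper} if it meets $(x_P,x]$ or $(y_P,y]$. No piece meets both. Let $\ell_*$ be the largest length of such an intersection, or $0$ if there is none.

By \eqref{tail}, $\Psi(x)-\Psi(y)=w+w'$ with $w\in Y_P$ and $\|w'\|\le3\ell_*$. In particular $\|w\|\le8d$. Write $\Phi(x)-\Phi(y)=\sum_Q\alpha_Qe_Q$, so that $\sum_Q|\alpha_Q|\le2d$. If $Q$ is upper, or if $Q=P\neq\{o\}$, then $e_Q^*(w)=0$. Applying $e_Q^*$ to $g(x)-g(y)$ gives $13|\alpha_Q|\le\Theta+12\ell_*$. If $\ell_*>0$, an upper piece realizing it has $|\alpha_Q|\ge\ell_*$. Therefore
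\begin{equation}\label{coeff}
\ell_*\le\Theta,\qquad\text{and}\qquad|\alpha_Q|\le\Theta\ \text{ for all these }Q.
\end{equation}
If $L>0$, say $L=d(x_P,x)$, apply Fact 2 to the first upper piece on $(x_P,x]$. Evaluating $z^*$ at $g(x)-g(y)$ gives
$$\frac{\kappa L}{16}\le2\|g(x)-g(y)\|+6\ell_*+(3+26+8)\eta d\le8\Theta.$$
Thus $L\le128\Theta/\kappa$ in all cases. If $s\le8L$, we conclude that $d\le1280\,\Theta/\kappa$.

Suppose now that $s>8L$. Then $P\ne\{o\}$ and $d\le2s$. Let $\delta=\big||x_P|-|y_P|\big|$. On $P$ the coefficient of $e_P$ in $\Phi$ is a function of the height with slope at least $1$. From $x_P$ to $x$, and from $y_P$ to $y$, it increases by at most $L$. So \eqref{coeff} gives $\delta\le\Theta+L$. If $\delta\ge s/2$, then $s\le3\Theta$ and $d\le6\Theta$.

Finally suppose that $\delta<s/2$. Then $d(z,x_P)$ and $d(z,y_P)$ exceed $s/4>2L$, and so do the ages of $x_P$ and $y_P$. Apply \eqref{owner} and \eqref{coeff} to the first upper piece on each side. This gives $L\le2\Theta$, and hence $\delta\le3\Theta$. Let $x',y'\in P$ be the ancestors of $x_P,y_P$ at height $\min\{|x_P|,|y_P|\}$. Then $d(x',y')=s-\delta>s/2$, and \eqref{level} yields
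$$\frac s{2D}\le\|g(x)-g(y)\|+37(2L+\delta)\le260\,\Theta.$$

In every case $d\le1280\max\{D,1/\kappa\}\Theta$. Choose $\eta$ so that $29\cdot1280\max\{D,1/\kappa\}\eta\le\frac12$. The term $\eta d$ is then absorbed in the left side, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda(N)=\lambda_Y(\log2N)$ if $\Sz(Y)\le\omega$, and $\Lambda(N)=1$ otherwise. Proposition \ref{lower} gives $c_Y(M)\gtrsim\Lambda(N)$ and $c_Y(T^\omega_N)\gtrsim\Lambda(N)$. Clearly $c_Y(M)\ge c_Y^{\fin}(M)$.

For the upper bound we may assume $c_Y^{\fin}(M)<\infty$. We replace $M$ by a countable dense $\lca$-stable subset containing $o$. This does not change $c_Y(M)$ and does not increase the other parameters. Lemmas \ref{cut} and \ref{chart} provide an $(N+1)$-regular decomposition with $100\,c^{\fin}_Y(M)$-charts. If $\Sz(Y)\le\omega$, we use case (a) of Proposition \ref{upper}, noting that $\lambda_Y(\log6(N+1))\lesssim\Lambda(N)$ by (S2) and Lemma \ref{lambda}(i). Otherwise case (b) applies with an $\eps$ depending on $Y$ only. Either way,
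$$c_Y(M)\lesssim\max\{\Lambda(N),c_Y^{\fin}(M)\}.$$

It remains to check that $c_Y(T_N^\omega)\lesssim\Lambda(N)$. Decompose the $\mathbb R$-tree of $T^\omega_N$ into its half-open edges. In \eqref{regular} we have $2^k\le N$. The interval $I$ is either a union of unit intervals or is contained in one, so at least $\frac56$ of its length qualifies. Hence the decomposition is $N$-regular. The zero map is a $1$-chart for each edge, and Proposition \ref{upper} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beta}]
The lower bound follows from (S3), Proposition \ref{lower} and Lemma \ref{lambda}(ii). If $N(M)=\infty$, apply the proposition with arbitrarily large $N$. The space $Z_p$ satisfies $\overline\rho(\tau)\le\tau^p$, so $\lambda_{Z_p}(m)\lesssim m^{1/p}$ by Lemma \ref{lambda}(i). It contains every finite metric space isometrically, so $c_{Z_p}^{\fin}(M)=1$. Theorem \ref{main} gives the upper bound.
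\end{proof}

\section{Applications}

\subsection{Asymptotic Ribe program}
Lee, Naor and Peres \cite{LNP} proved that a weighted tree embeds into Hilbert space exactly when it does not contain the binary trees with uniformly bounded distortion. We obtain the asymptotic counterpart. The question is not ours; to the best of our recollection it is asked in \cite{BG}.

\begin{lemma}\label{progression}
If $N(M)=\infty$, then $c_M(T^\omega_h)=1$ for every $h$.
\end{lemma}

\begin{proof}
By Szemer\'edi's theorem \cite{Sz}, $M$ carries some $T^\omega_{N,A}$ in which $A$ contains an arithmetic progression $a_0<\dots<a_h$ whose difference $K$ is as large as we please. Rescale so that the step is $1$. Select one vertex of level $a_0-1$. For each selected vertex of level $a_j-1$ with $j<h$, select through each of its children one descendant of level $a_{j+1}-1$. The selected points are indexed by $T^\omega_h$, and their distances differ from $K$ times those of $T^\omega_h$ by at most $2$. Each is within distance $1$ of $M$. Hence $c_M(T^\omega_h)\le(K+4)/(K-4)$.
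\end{proof}

\begin{corollary}\label{dichotomy}
For a tree $M$ the following are equivalent:
\begin{enumerate}
\item $M$ bi-Lipschitz embeds into a Banach space with property $(\beta)$,
\item $\sup_hc_M(T^\omega_h)=\infty$,
\item $c_M(T^\omega_h)>1$ for some $h$,
\item $N(M)<\infty$,
\item $M$ bi-Lipschitz embeds into $Z_p$ for every $p\in(1,\infty)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) implies (2) by (S3) and Theorem \ref{beta} applied to $T^\omega_h$. (3) implies (4) by Lemma \ref{progression}, and (4) implies (5) by Theorem \ref{beta}. The implications from (2) to (3) and from (5) to (1) are clear.
\end{proof}

By \cite{BG}, spaces with property $(\beta_p)$ are umbel $p$-convex, and umbel $p$-convex spaces satisfy (2). So these conditions are also equivalent to the umbel $p$-convexity of $M$, for one or for all $p\in(1,\infty)$.

\subsection{Finite determinacy of bi-Lipschitz embeddability problems}
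Say that $M$ is \emph{finitely determined} if $c_Y^{\fin}(M)<\infty$ implies $c_Y(M)<\infty$ for every Banach space $Y$, of finite or infinite dimension. Ostrovskii \cite{O} proved that locally finite metric spaces are finitely determined. It was observed in \cite{B} that the countably branching tree of infinite height is not. For trees we can give the exact condition.

\begin{corollary}
A tree $M$ is finitely determined if and only if $N(M)<\infty$.
\end{corollary}

\begin{proof}
If $N(M)<\infty$, use Theorem \ref{main} when $Y$ is infinite-dimensional, and compactness when it is finite-dimensional. If $N(M)=\infty$, then $c^{\fin}_{Z_2}(M)=1$ while $c_{Z_2}(M)=\infty$.
\end{proof}

It was also shown in \cite{B} that for $1<p<2$ the $\ell_p$-distortion of $T^\omega_h$ is not controlled by that of its finite subsets. The next corollary measures this gap for every tree.

\begin{corollary}
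Let $1<p<\infty$. For every tree $M$,
$$c_{\ell_p}(M)\asymp\max\big\{(\log2N(M))^{1/p},\ c_{L_p}(M)\big\}.$$
\end{corollary}

\begin{proof}
Lemma \ref{lambda} gives $\lambda_{\ell_p}(m)\asymp m^{1/p}$. Since $M$ is separable, the usual ultraproduct argument gives $c^{\fin}_{\ell_p}(M)=c_{L_p}(M)$. Apply Theorem \ref{main} if $N(M)<\infty$, and Theorem \ref{beta} otherwise.
\end{proof}

For weighted trees, $c_{L_p}(M)$ is computed in \cite{LNP} in terms of strong colorings. Together with that formula, the last corollary gives a combinatorial expression for the $\ell_p$-distortion of every countable weighted tree in the whole range $1<p<\infty$.

\end{document}
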